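# Invariant tori of the Bulgac-Kusnezov-Nosé-Hoover thermostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergi and Ezra introduced two Nosé-Hoover controlled versions of Bulgac-Kusnezov dynamics and concluded from simulations that both sample the canonical distribution of a harmonic mode. We prove that, with their thermostat masses and temperature, neither flow is ergodic in two whole ranges of the oscillator frequency $\omega$. For all large $\omega$, invariant three-tori carry a canonical measure bounded below independently of $\omega$. For all $\omega$ slightly below the simulated value $\omega=1$, tori of measure at least $C(1-\omega)^{5/2}$ stall the oscillator, so that its coordinate never changes sign. The threshold is sharp: for $\omega\ge1$ almost no trajectory stalls. The results hold for all but finitely many ratios of demon mass to Nosé mass. They follow from a second time-reversal symmetry, which exchanges coordinate and momentum.

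## I. INTRODUCTION

A deterministic thermostat is guaranteed to reproduce canonical averages when its flow is ergodic, and the harmonic oscillator is the standard test. Nosé-Hoover dynamics [1,2] fails this test. Legoll, Luskin and Moeckel proved the failure for a heavy thermostat by averaging and KAM theory [3]. Butler extended such results to large classes of integrable systems coupled to a single thermostat [4].

The usual remedy is to add thermostat variables [5]. Here the published evidence, for and against ergodicity, is mostly numerical [3,6], apart from symmetry obstructions for multidimensional oscillators [7]. Bulgac and Kusnezov (BK) proposed "demons" that apply friction to both coordinate and momentum [8]. With linear couplings, the BK oscillator still shows regular orbits [6,9].

Sergi and Ezra [9] therefore thermostatted the demons, either with one common Nosé-Hoover variable (BKNH) or with one for each demon (BKNHC). They followed one trajectory of each flow, with all parameters equal to one, and concluded that both sample a stiff harmonic mode correctly.

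We establish two results about these flows. First, both are non-ergodic for every sufficiently stiff mode. Second, both are non-ergodic on an interval of frequencies ending exactly at the one simulated in Ref. [9]. In the second regime the coupling is of order one, and no mass is large or small. To our knowledge, earlier published KAM proofs for thermostats involve only one thermostat variable.

Our tori have codimension two or three, so the twist theorem used in Ref. [3] does not apply. We use reversible KAM theory [10,11] instead. The birth of tori at $\omega=1$ is a higher-dimensional relative of a bifurcation found by Broer in divergence-free flows in three dimensions [12].

Section II collects the KAM tools. Section III formulates the flows, states the theorem and reduces it to rank conditions. These are verified for BKNH in Sec. IV and for BKNHC in Sec. V, and Sec. VI concludes. Appendix A proves the KAM lemma, while Appendices B and C contain the frequency calculations.

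## II. REVERSIBLE FLOWS AND INVARIANT TORI

An involution *reverses* a flow if it maps solutions to solutions run backwards in time. Consider angles $\vartheta=(\varphi,\theta_1,\theta_2)\in\mathbb T^3$ and actions $y\in\mathbb R^\ell$, with $\ell=2$ or $3$. Write $\Pi y=(y_1,y_2)$, and let $|y|$ be the maximum norm.

The first lemma is a version of the classical reversible KAM theorem [10,11]. We need it with constants independent of the frequencies, so we prove it in Appendix A.

**Lemma 1.** There is an absolute constant $\epsilon_*>0$ with the following property. Let $0<\sigma\le1$, $\Omega_0\ge1$ and $\Omega\in\mathbb R^2$. Let $f,h$ be real analytic and bounded by $\epsilon_*\sigma^{21}$ on the complex domain $|\mathrm{Im}\,\vartheta|<\sigma$, $|y|<2$, with $f$ even and $h$ odd in $\vartheta$. Then
$$\dot\varphi=\Omega_0,\qquad \dot\theta=\Omega+\Pi y+f,\qquad \dot y=h \tag{1}$$
has a compact union of invariant three-tori in $|y|<2$, whose volume is at least half that of $\mathbb T^3\times[-1,1]^\ell$.

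**Lemma 2.** For small $\epsilon>0$, consider real analytic systems reversed by $\vartheta\to-\vartheta$,
$$\dot\varphi=1,\qquad\dot\theta=\Lambda(J,\epsilon)+O(\epsilon^{60}),\qquad \dot J=O(\epsilon^{60}). \tag{2}$$
Here $J$ ranges over a neighbourhood $U$ of $J_0\in\mathbb R^\ell$, and the remainder bounds hold within complex distance $\epsilon^2$ of $\mathbb T^3\times U$. Suppose that, on a fixed complex neighbourhood of $U$,
$$\Lambda_j=\Lambda_j^0(\epsilon)+\epsilon^{m_j}\,[F_j(J)+O(\epsilon)],\qquad m_j\in\{0,1,2\},$$
and that $(F_1,F_2)$ has rank two at $J_0$. Then, for all small $\epsilon$, invariant three-tori fill a volume bounded below independently of $\epsilon$.

*Proof.* Use the two bracketed functions as coordinates $\hat J_1,\hat J_2$ near $J_0$. If $\ell=3$, complete them with a component of $J$ and set $m_3=0$. Fill a fixed fraction of this neighbourhood with disjoint boxes
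$$\hat J_j=\text{centre}_j+\epsilon^{5-m_j}y_j,\qquad |y|<2.$$
In the time $\epsilon^5t$, each box carries a system (1) with $\Omega_0=\epsilon^{-5}$ and $f,h=O(\epsilon^{50})$. Apply Lemma 1 with $\sigma=\epsilon^2$ and sum over the boxes. ∎

## III. PHASE SPACE FORMULATION

### A. Equations of motion and main result

We use the couplings of Ref. [9]: $G_1=p$, $G_2=q$, and quadratic demon kinetic energies. As in the simulations there, we take $m_\zeta=m_\xi$ and, for BKNHC, $m_\eta=m_\chi$. Put $c=m_\xi/m_\eta$. Measure time in units of $(m_\xi/k_BT)^{1/2}$, and scale $q,p$ so that $H/k_BT=(q^2+p^2)/2$.

With friction coefficients $u=p_\xi/m_\xi$ and $v=p_\zeta/m_\zeta$, the equations are
$$\dot q=\omega p-uq,\quad \dot p=-\omega q-vp,\quad \dot u=q^2-1-w_1u,\quad \dot v=p^2-1-w_2v. \tag{3}$$
They are closed by
$$\text{BKNH:}\quad w_1=w_2=w,\quad \dot w=c(u^2+v^2-2),$$
$$\text{BKNHC:}\quad \dot w_1=c(u^2-1),\quad \dot w_2=c(v^2-1).$$
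The coordinates $\zeta,\xi,\eta,\chi$ do not feed back and are omitted. The simulations of Ref. [9] have $c=\omega=1$.

Both flows preserve the canonical measure, with density proportional to $e^{-\mathcal H}$. Here $\mathcal H=(q^2+p^2+u^2+v^2)/2$ plus $w^2/2c$ or $(w_1^2+w_2^2)/2c$, respectively. The flows are complete because $\dot{\mathcal H}$ is linear in the variables.

Set
$$q^2+p^2=2e^x,\qquad qp=e^x\cos\psi,\qquad p^2-q^2=2e^x\sin\psi,$$
which identifies $(q,p)$ with $(-q,-p)$. Also set $u=s+d$, $v=s-d$ and $w_{1,2}=w\pm z$. Then
$$\begin{aligned}
\dot x&=-2s+2d\sin\psi, & \dot\psi&=2d\cos\psi-2\omega,\\
\dot s&=e^x-1-ws-zd, & \dot d&=-e^x\sin\psi-wd-zs,\\
\dot w&=g(s^2+d^2-1), & \dot z&=2csd .
\end{aligned}\tag{4}$$
For BKNHC, $g=c$. For BKNH, $g=2c$, $z\equiv0$, and the last equation is dropped.

Both flows are reversed by
$$\mathcal R:(x,\psi,s,d,w,z)\mapsto(x,-\psi,-s,d,-w,z). \tag{5}$$
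In the original variables, $\mathcal R$ sends $(q,p,u,v,w_1,w_2)$ to $(p,q,-v,-u,-w_2,-w_1)$. Unlike ordinary time reversal, it preserves $d$, so it acts within the region $d\approx1$ where our tori lie.

**Theorem.** There is a finite set $\mathcal E$, not containing $1$, such that for every positive $c\notin\mathcal E$ there are constants $\omega_-<1<\omega_+$ and $C>0$ for which both BKNH and BKNHC satisfy the following.

(a) For every $\omega>\omega_+$, there is a compact union of invariant three-tori of canonical measure at least $C$.

(b) For every $\omega\in(\omega_-,1)$, there is such a union of measure at least $C(1-\omega)^{5/2}$, on which $qp>0$.

In both cases $0.9<H/k_BT<1.1$ on the tori. Moreover, for every $c>0$:

(c) If $\omega\ge1$, then $\lim_{t\to\infty}\psi(t)/t<0$ for almost every trajectory. In particular, $qp$ changes sign infinitely often.

On the tori, time averages of $(H/k_BT)^2$ are at most $1.21$, whereas the canonical value is $2$. So ergodicity fails, and so does sampling of the physical variables.

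*Proof of (c).* Equations (4) give the exact identity
$$\frac{d}{dt}(w-g\psi)=g\left[s^2+(d-\cos\psi)^2+\sin^2\psi+2(\omega-1)\right]. \tag{6}$$
Both $\dot w$ and $\dot\psi$ are integrable, so their time averages exist almost everywhere. That of $\dot w$ vanishes by Poincaré recurrence. For $\omega\ge1$ the right side of (6) is positive almost everywhere, and hence so is its time average. ∎

We now reduce (a) and (b) to rank conditions. All normal form transformations below contain only non-resonant monomials. They are therefore uniquely determined and commute with $\mathcal R$.

### B. Reduction for stiff modes

For $X=(x,s,d,w,z)$, Eqs. (4) read $\dot X=V_0(X)+V_1(X)\sin\psi$, with $V_1=(2d,0,-e^x,0,0)$. Take $-\psi/2\omega$ as time and substitute
$$X=\tilde X+V_1(\tilde X)\cos\psi/2\omega .$$
Both steps respect $\mathcal R$. They give $\dot{\tilde X}=V_0(\tilde X)+O(1/\omega)$, uniformly on bounded complex domains.

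The field $V_0$ vanishes at $d=1$, $x=s=w=z=0$. We shall see that its eigenvalues there are $\pm i\alpha$ and $\pm i\beta$, together with a simple zero for BKNHC. Assume that $\alpha,\beta$ have no resonance of order at most five.

Normalize $V_0$ through degree four, using complex amplitudes $a_1,a_2$ and, for BKNHC, a real coordinate $a_0$. The reversal acts by $a_j\to\bar a_j$, $a_0\to a_0$. The remaining terms are
$$\dot a_j=a_jP_j,\qquad\dot a_0=P_0,$$
where the $P$'s are polynomials in $|a_1|^2,|a_2|^2,a_0$. Reversibility makes $P_1,P_2$ imaginary and $P_0=0$.

With $a_j=r\sqrt{I_j}\,e^{i\theta_j}$ and $a_0=r^2I_3$, the full system becomes
$$\dot\theta=(\alpha,\beta)+r^2\,\mathsf TI+O(r^4)+O_r(1/\omega),\qquad \dot I=O(r^3)+O_r(1/\omega), \tag{7}$$
for a constant $2\times\ell$ matrix $\mathsf T$.

**Part (a) follows if $\mathsf T$ has rank two.** To see this, choose affine coordinates $y$ centred at $I_1=I_2=1$, $I_3=0$, such that $\mathsf TI=\text{const}+\kappa\Pi y$. Choose their scale so that $I_1,I_2$ stay away from zero for $|y|<2$.

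In the time $\kappa r^2t$, Eq. (7) has the form (1), with $\varphi=-\psi$ and errors $O(r)+O_r(1/\omega)$. Fix $r$ small, take $\omega$ large, and apply Lemma 1 with $\sigma=1/2$. The Jacobians of the coordinate changes are bounded above and below uniformly in $\omega$, which gives (a).

### C. Reduction near $\omega=1$

Put $\mu=1-\omega=\epsilon^2$, and now let $X$ denote all the variables in (4). At $\mu=0$ there are equilibria
$$X_*(z):\qquad \psi=s=w=0,\quad d=1,\quad e^x=1+z .$$
They form a curve for BKNHC, and the single point $z=0$ for BKNH.

We work where the linearization has simple eigenvalues $\pm i\Omega_1,\pm i\Omega_2$. Choose eigenvectors with $\mathcal Re_j=\bar e_j$ and $\|e_j\|=1$, where $\|e\|^2$ sums the squared moduli of the $s,d,\psi$ components. The generalized kernel is spanned by a vector $e_0$, with $\mathcal Re_0=-e_0$ and $s$-component one, and for BKNHC also by $X_*'(z)$. Introduce new coordinates $(n,a_1,a_2,z)$ by
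$$X=X_*(z)+n\,e_0(z)+\sum_j\left(a_je_j(z)+\text{c.c.}\right). \tag{8}$$

Give $n,a_j$ weight one, $\mu$ weight two and $z$ weight zero. Assume that $\Omega_1,\Omega_2$ have no resonance of order at most $70$. We may then normalize through weight $65$, treating at each weight the equations for $n,a_j$ before the one for $z$. In the truncated system, $\dot n$, $\dot z$ and $\dot a_j/a_j$ are polynomials in $n,|a_1|^2,|a_2|^2,\mu$, with coefficients analytic in $z$.

Replace $n$ by $\epsilon n$ and set $a_j=\epsilon\sqrt{I_j}\,e^{i\theta_j}$. The truncated equations for $S=(n,I_1,I_2,z)$ decouple from the angles:
$$\dot S=\epsilon\,G(S,\epsilon),\qquad \dot\theta_j=\Omega_j(z)+O(\epsilon^2). \tag{9}$$
The first equation is reversed by $n\to-n$. Each $\dot\theta_j$ is even in $n$, which is why it has no term of order $\epsilon$.

One component of $G(\cdot,0)$ can be read off from (6). That identity has no linear terms, so the linear function $N=w-g\psi$ vanishes on $e_1,e_2$. Thus $N=\epsilon nN_0(z)$ with $N_0=N(e_0)$. In the slow time $\epsilon t$, denoted by a prime, the resonant quadratic terms give
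$$(N_0n)'=g\left(\|e_0\|^2n^2+2I_1+2I_2-2\right). \tag{10}$$

Suppose that $G(\cdot,0)$ has a closed orbit with $I_1,I_2>0$ that crosses $n=0$ transversally twice. For small $\epsilon$, all nearby orbits of $G(\cdot,\epsilon)$ also cross twice, and so are closed by reversibility. Label them by a crossing point $J\in\mathbb R^\ell$. Parametrize each by a phase $\theta_3$, measured from $J$, with constant rate $\epsilon\nu(J,\epsilon)$.

Let $\langle\cdot\rangle$ denote the time average over such an orbit. Subtract from $\theta_j$ the odd function
$$(\epsilon\nu)^{-1}\int_0^{\theta_3}\left(\dot\theta_j-\langle\dot\theta_j\rangle\right)d\theta_3,\qquad j=1,2.$$
This shift and its derivatives are $O(1/\epsilon)$. Within distance $\epsilon^2$ of the real domain, its imaginary part is therefore $O(\epsilon)$, and it costs only one power of $\epsilon$ in the remainders.

Finally, take the shifted $\theta_1$ as time. The full system now has the form (2), with
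$$\Lambda_1=\frac{\langle\dot\theta_2\rangle}{\langle\dot\theta_1\rangle},\qquad \Lambda_2=\frac{\epsilon\nu}{\langle\dot\theta_1\rangle}. \tag{11}$$

**Part (b) follows if the leading non-constant terms of (11) have rank two at some such orbit with small $|z|$.** Indeed, Lemma 2 then applies, and undoing the scaling multiplies volumes by $\epsilon^5=(1-\omega)^{5/2}$. On the tori, $\psi=O(\epsilon)$ and $e^x=1+z+O(\epsilon)$.

## IV. BULGAC-KUSNEZOV-NOSÉ-HOOVER DYNAMICS

### A. Stiff modes

With $d=e^{-\eta}$, the field $V_0$ is equivalent to
$$\ddot x+\dot\eta\dot x+2(e^x-1)=0,\qquad \ddot\eta=g\left(\tfrac14\dot x^2+e^{-2\eta}-1\right). \tag{12}$$
Hence $\alpha^2=2$ and $\beta^2=2g=4c$.

Let $I_1,I_2$ be the squared moduli of the complex amplitudes of $x$ and $\eta$, and put $k=c/(2-c)$. Appendix B shows that, to first order in $I$, the frequencies are
$$\Omega_1^2=2+(k-\tfrac23)I_1-4kI_2,\qquad \Omega_2^2=\beta^2\left[1-\tfrac12(1+k)I_1-\tfrac43I_2\right]. \tag{13}$$
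So $\det\mathsf T$ is a nonzero multiple of $9k^2+15k-4$.

Its zeros and the resonances exclude finitely many $c$. At $c=1$ the polynomial equals $20$ and $\beta/\alpha=\sqrt2$ is irrational. This proves (a) for BKNH.

### B. Stalled modes

At $X_*$ we have $\Omega_1^2=2$ and $\Omega_2^2=2+2g$, and $e_0$ has nonzero components $s=\psi=1$, $w=-1$. Resonances of order at most $70$ exclude finitely many $c$. They do not exclude $c=1$, where $\Omega_2/\Omega_1=\sqrt3$.

Rescale the slow time by $2g/(1+g)$. By (10), the slow system at $\epsilon=0$ is
$$n'=1-n^2-I_1-I_2,\qquad I_j'=\kappa_jnI_j. \tag{14}$$
The rates follow from the eigenvalues computed in Appendix C:
$$\kappa_1=\frac{(3g-2)(1+g)}{2g^2},\qquad \kappa_2=\frac{g^2-g+2}{2g^2}>0. \tag{15}$$
We exclude $g=2/3$ and $g=1$, so that $\kappa_1\ne0$ and $\kappa_1\ne\kappa_2$.

The $\epsilon^2$ term of $\dot\theta_2/\dot\theta_1$ is a linear combination of $1,n^2,I_1,I_2$. Since $\langle n'\rangle=0$, we can eliminate $\langle n^2\rangle$ and write
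$$\Lambda_1=\Omega_2/\Omega_1+\epsilon^2\Phi+O(\epsilon^3),\qquad \Phi=b_0+b_1\langle I_1\rangle+b_2\langle I_2\rangle. \tag{16}$$

The number $b_1$ is the difference between the values of $\Phi$ at $(n,I_1,I_2)=(0,1,0)$ and at $(1,0,0)$. These points correspond to a periodic orbit and an equilibrium of (4). Appendix C evaluates both for $c=1$ and finds
$$b_1=-\frac{557\sqrt3}{396}\neq0. \tag{17}$$
The normalization procedure makes $b_1$ a rational function of $\Omega_2$. Hence $b_1$ vanishes for only finitely many $c$.

It remains to show that $b_1\ne0$ makes $\nu$ and $\Phi$ independent. Put $n=r'/r$, so that $I_j=C_jr^{\kappa_j}$ and
$$r''=r-\sum_jC_jr^{1+\kappa_j}.$$
Take $C_1+C_2=1$ and define $M_i=\sum_jC_j\kappa_j^i$. Then $\varrho=r-1$ obeys
$$\varrho''+M_1\varrho+A_2\varrho^2+A_3\varrho^3+\dots=0,\qquad A_2=\frac{M_1+M_2}2,\quad A_3=\frac{M_3-M_1}6 .$$
For $C_2$ near one, $M_1>0$. Small oscillations of amplitude $A$ then satisfy, to order $A^2$ and in the time of (14),
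$$\nu^2=M_1+\left(\frac{3A_3}{4}-\frac{5A_2^2}{6M_1}\right)A^2,\qquad
\langle I_j\rangle=C_j\left[1+\left(\frac{\kappa_j^2-\kappa_j}{4}-\frac{\kappa_jA_2}{2M_1}\right)A^2\right].$$

The Jacobian $D=\partial(\nu^2,\Phi)/\partial(C_2,A^2)$ at $A=0$ is therefore a rational function of $C_2$:
$$D=(\kappa_2-\kappa_1)\sum_jb_jC_j\left(\frac{\kappa_j^2-\kappa_j}{4}-\frac{\kappa_jA_2}{2M_1}\right)-(b_2-b_1)\left(\frac{3A_3}{4}-\frac{5A_2^2}{6M_1}\right).$$
There are two cases.

- Suppose $b_1\neq b_2$. At the value of $C_2$ where $M_1=0$, we have $C_1\kappa_1=-C_2\kappa_2=\kappa_1\kappa_2/(\kappa_2-\kappa_1)$ and $A_2=-\kappa_1\kappa_2/2$. There $M_1D$ tends to $(\kappa_1\kappa_2)^2(b_1-b_2)/24\ne0$.
- Suppose $b_1=b_2$. Then $D=(\kappa_1-\kappa_2)b_1M_1/2$.

In either case $D\not\equiv0$. Choose $C_2<1$ near one with $D\ne0$, and then a small $A>0$. This gives the required orbit and proves (b) for BKNH.

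## V. BULGAC-KUSNEZOV-NOSÉ-HOOVER CHAIN

### A. Stiff modes

Now $V_0$ has the curve of equilibria $s=w=0$, $d=1$, $e^x=1+z$. Along it, the nonzero eigenvalues solve
$$(\lambda^2+2+2c+2z)(\lambda^2+2c)=z^2\lambda^2 .$$
Thus
$$\Omega_1^2=2+2c+2z+O(z^2),\qquad\Omega_2^2=2c+O(z^2),$$
which gives $\mathsf T_{13}\neq0$ and $\mathsf T_{23}=0$.

The plane $x=s=z=0$ is invariant under $V_0$ and tangent to the second mode. The motion on it is (12) with $x=0$ and $g=c$, so its frequency is given by (13) with $I_1=0$. In normal form coordinates these orbits have $a_0,a_1=O(|a_2|^2)$. Since $\mathsf T_{23}=0$, their frequency shift comes from $\mathsf T_{22}$ alone, and therefore $\mathsf T_{22}\ne0$.

Hence $\mathsf T$ has rank two. Only finitely many resonant $c$ are excluded, and $\alpha/\beta=\sqrt2$ at $c=1$. This proves (a) for BKNHC.

### B. Stalled modes

Put $\rho=1+z$, and denote variations of $(x,\psi,s,d,w,z)$ by $(X,\Psi,\Sigma,Y,W,Z)$. The linearization at $X_*(z)$ is
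$$\dot X=2\Psi-2\Sigma,\qquad\dot\Psi=2Y,\qquad\dot\Sigma=\rho X-zY-Z,$$
$$\dot Y=-\rho\Psi-z\Sigma-W,\qquad \dot W=2cY,\qquad\dot Z=2c\Sigma .$$
The vector $e_0$ has nonzero components $\Sigma=1$, $\Psi=1+c/\rho$ and $W=-(\rho+c+z)$. The linearization maps it to $2cX_*'(z)$. Thus $z'=2cn$ and $N_0(0)=-(1+c)^2$.

For $\lambda\ne0$, put $E=\lambda^2+2\rho+2c$. The eigenvalue equations reduce to
$$E\Sigma=(4\rho/\lambda-z\lambda)Y,\qquad EY=-z\lambda\Sigma,$$
so that $E^2=z^2\lambda^2-4\rho z$.

Take $z=-h^2$ with $h$ small. There is a solution $E=2h+O(h^2)$ analytic in $h$. It gives an analytic eigenvector $e(h)$, with $e(0)\ne0$, and the real frequency
$$\Omega(h)=\sqrt{2+2c}\,\left[1-\frac{h}{2+2c}+O(h^2)\right]. \tag{18}$$
The two modes are $e_1=e(h)$ and $e_2=e(-h)$. For small $h>0$ their frequency ratio is close to one but different from it, so there is no resonance of order at most $70$.

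Let $l(h)$ be the left eigenvector with $l(h)e(h)=1$, and let $V$ be the field (4). Substituting (8), we find that the coefficient of $na_1$ in $\dot a_1$ is
$$l(h)\left[D^2V(e_0,e_1)-2c\,\partial_ze_1\right]. \tag{19}$$

The spectral projection onto the pair $i\Omega(\pm h)$ is analytic at $h=0$, and the gap within the pair is of order $h$. Therefore $h\,l(h)$ is analytic, and the first term of (19) is $O(1/h)$.

For the second term, expand $l(h)e(-h)=0$ to obtain $l\,\partial_he=1/(2h)+O(1)$. Since $\partial_z=-(2h)^{-1}\partial_h$, expression (19) equals $c/(2h^2)+O(1/h)$. The same holds for the second mode. Together with (10), this gives the slow system
$$z'=2cn,\qquad I_j'=\frac{c+O(h)}{h^2}\,nI_j,\qquad n'=\frac{2c+O(h^2)}{(1+c)^2}\,(1-I_1-I_2)+O(n^2). \tag{20}$$

Write $z=-\delta^2Q$, and measure $n$ and the slow time in units of $\delta$. The rescaled system is analytic in $\delta$ at $\delta=0$. In that limit each $I_j\sqrt Q$ is conserved. After a constant change of time unit,
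$$Q''=\frac{B}{\sqrt Q}-1,\qquad B=(I_1+I_2)\sqrt Q .$$
This equation has the closed orbits
$$\sqrt Q=B+A\cos\tau,\qquad dt=\sqrt{2Q}\,d\tau,\qquad 0<A<B .$$
Their period is $2\sqrt2\,\pi B$, and $\langle\sqrt Q\rangle=B+A^2/2B$. They cross $n=0$ transversally twice, so they persist for small $\delta$.

By (18), the leading terms of (11) as $\epsilon\to0$ are
$$\Lambda_1=1+\frac{\delta}{1+c}\left[B+\frac{A^2}{2B}+O(\delta)\right],\qquad \frac{\Lambda_2}{\epsilon}=\frac{\text{const}}{\delta}\left[\frac1B+O(\delta)\right].$$
The map $(A,B)\mapsto(B+A^2/2B,\,1/B)$ has rank two for $A>0$. Fixing a small $\delta$ proves (b) for BKNHC, for every $c>0$.

Taking $\mathcal E$ to be the union of the finite sets excluded above completes the proof of the theorem. ∎

## VI. CONCLUSIONS

Nosé-Hoover control of the BK demons does not in general restore canonical sampling. With the thermostat masses and temperature of Ref. [9], both controlled flows are non-ergodic for every sufficiently stiff mode. They are also non-ergodic for every frequency just below the simulated one.

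The defect matters more as the system grows. Suppose that $M$ uncoupled modes with $\omega>\omega_+$ each have their own thermostat, with canonically distributed initial data. By (a), some mode is trapped forever with probability at least $1-(1-C)^M$.

The theorem does not decide ergodicity at $\omega=1$ itself. It shows that this value is a limit of non-ergodic ones and is exactly the threshold for stalling. It concerns the flows rather than their discretizations, and the constants are not explicit. Unequal demon masses break the symmetry (5), and that case remains open.

## APPENDIX A: PROOF OF LEMMA 1

We follow Arnold's iteration [13], using the frequencies as actions. Let $\varpi(y)=(\Omega_0,\Omega+\Pi y)$ and $|k|=\sum_i|k_i|$, and define
$$K=\{y\in[-1,1]^\ell:\ |k\cdot\varpi(y)|\ge\gamma|k|^{-4}\ \text{for all }k\in\mathbb Z^3\setminus\{0\}\}.$$
Each condition removes a fraction at most $\gamma|k|^{-4}$ of the cube. Those involving only $\Omega_0$ remove nothing, since $\Omega_0\ge1$. Fix an absolute $\gamma<1$ for which $K$ fills at least $3/4$ of the cube.

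With $\sigma_0=\sigma$ and a large absolute constant $\Gamma$, set
$$\delta_j=2^{-j-4}\sigma,\quad\sigma_{j+1}=\sigma_j-4\delta_j,\quad N_j=4^j\Gamma\sigma^{-2},\quad r_j=\frac{\gamma}{2N_j^5},\quad\epsilon_j=2^{-22j}\epsilon_*\sigma^{21}.$$
Let $D_j$ be the complex domain $|\mathrm{Im}\,\vartheta|<\sigma_j$, $\mathrm{dist}(y,K)<r_j$. On it, $|k\cdot\varpi|\ge\gamma/(2|k|^4)$ for $0<|k|\le N_j$.

Suppose that $|f|,|h|\le\epsilon_j$ on $D_j$. Let $\mathcal T$ denote Fourier truncation at $N_j$, let $\bar f$ be the mean of $f$ over $\vartheta$, and put $\partial=\varpi\cdot\partial_\vartheta$. Since $h$ is odd, its mean vanishes. We can therefore solve
$$\partial V=-\mathcal Th,\qquad \partial U=\Pi V+\bar f-\mathcal Tf$$
with $V$ even and of mean zero, and $U$ odd.

Put $\theta_+=\theta+U$ and $y_+=y+V+\bar f$, padding $\bar f$ with a zero if $\ell=3$. The system keeps the form (1) and its parities, with
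$$f_+=f-\mathcal Tf+U_\theta f+U_yh,\qquad h_+=h-\mathcal Th+V_\theta f+(V+\bar f)_yh .$$

On the strip of width $\sigma_j-\delta_j$, Fourier estimates bound $U,V,\bar f$ by $C\epsilon_j\delta_j^{-11}$ and the truncation errors by $C\epsilon_j\delta_j^{-3}e^{-N_j\delta_j/2}$. On the domain with widths $(\sigma_j-2\delta_j,\,r_j/2)$, Cauchy's estimate bounds the derivatives of $U,V,\bar f$ by
$$\eta_j=C\epsilon_j\delta_j^{-11}/r_j\le C(\Gamma)\,\epsilon_*2^{-j}.$$

By contraction, the change of variables has an inverse $\Psi_j$ from $D_{j+1}$ into that domain, with $|\Psi_j-\mathrm{id}|\le\eta_jr_j$ and $|D\Psi_j-1|\le2\eta_j$. On $D_{j+1}$,
$$|f_+|,\ |h_+|\le C\epsilon_j\left(\eta_j+\delta_j^{-3}e^{-N_j\delta_j/2}\right).$$
Since $N_j\delta_j=2^j\Gamma/(16\sigma)$, this is at most $\epsilon_{j+1}$ for every $j$, provided we choose first $\Gamma$ large and then $\epsilon_*$ small.

The maps $\Phi_j=\Psi_0\circ\dots\circ\Psi_{j-1}$ are injective, and their derivatives are uniformly close to the identity. They converge uniformly on $\{|\mathrm{Im}\,\vartheta|<\sigma/2\}\times K$. For each $y\in K$, the limit embeds $\mathbb T^3$ and carries the linear flow $\dot\vartheta=\varpi(y)$ to the flow (1).

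For small $\epsilon_*$, each compact set $\Phi_j(\mathbb T^3\times K)$ has at least $2/3$ of the volume of $\mathbb T^3\times K$. Every neighbourhood of the compact limit set contains these sets for large $j$. The limit set therefore obeys the same bound. ∎

## APPENDIX B: FREQUENCIES OF THE AVERAGED FLOW

Normal form frequencies can be read off from formal quasi-periodic solutions. To cubic order, (12) reads
$$\ddot x+2x=-x^2-\tfrac13x^3-\dot\eta\dot x,\qquad\ddot\eta+\beta^2\eta=\beta^2\left(\eta^2-\tfrac23\eta^3+\tfrac18\dot x^2\right).$$
Start from $x=a_1+\bar a_1$ and $\eta=a_2+\bar a_2$, with $a_j\propto e^{i\Omega_jt}$ and $I_j=|a_j|^2$. With $k=\beta^2/(8-\beta^2)$, the second-order terms are
$$x^{(2)}=\left[\frac{a_1^2}6-\frac{\alpha a_1a_2}{2\alpha+\beta}-\frac{\alpha a_1\bar a_2}{2\alpha-\beta}+\text{c.c.}\right]-I_1,$$
$$\eta^{(2)}=\left[\frac{ka_1^2}4-\frac{a_2^2}3+\text{c.c.}\right]+\frac{I_1}2+2I_2 .$$

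At third order, the three terms on the right of the first equation contribute $\tfrac53I_1$, $-I_1$ and $4kI_2-kI_1$ to the coefficient of $a_1$. Their sum is $2-\Omega_1^2$.

The three terms in parentheses in the second equation contribute $I_1+\tfrac{10}3I_2$, $-2I_2$ and $-\tfrac12(1-k)I_1$ to the coefficient of $a_2$. Their sum is $1-\Omega_2^2/\beta^2$. This gives (13).

## APPENDIX C: BKNH FREQUENCIES NEAR $\omega=1$

### 1. Equilibria

For $\omega<1$, Eqs. (4) have the equilibria
$$s=-w=d\sin\psi=n,\qquad d\cos\psi=\omega,\qquad e^x=d^2=\rho\equiv1-n^2,$$
where $n$ is now unscaled and $n^2=(1-\omega^2)/2=\mu+O(\mu^2)$.

Write the variations of $(x,\psi,s,d,w)$ as $(X,\Psi,\Sigma,d\cdot Y,W)$. The eigenvalue equations are
$$\lambda X=-2\Sigma+2\omega\Psi+2nY,\qquad\lambda\Psi=-2n\Psi+2\omega Y,\qquad\lambda\Sigma=\rho X+n\Sigma-nW,$$
$$\lambda Y=-nX-\omega\Psi+nY-W,\qquad\lambda W=2g(n\Sigma+\rho Y).$$
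Eliminating $X,\Psi,W$ and putting $L=\lambda^2-n\lambda$ gives
$$(L+2\rho+2gn^2)\,\big(L+2(1+g)\rho\big)=4(1-g)n\rho\left[\frac{2\omega^2}{\lambda+2n}+(1-g)n\right].$$

To first order in $n$,
$$\mathrm{Re}\,\lambda_1=\frac{3g-2}{2g}\,n,\qquad\mathrm{Re}\,\lambda_2=\frac{g^2-g+2}{2g(1+g)}\,n .$$
Since $\kappa_j=(1+g)\,\mathrm{Re}\,\lambda_j/(gn)$ at leading order, this gives (15).

From now on take $c=1$, so that $g=2$. The characteristic equation becomes
$$(L+2+2n^2)(L+6-6n^2)=-\frac{8n}{\lambda}+\left(4+\frac{16}{\lambda^2}\right)n^2+O(n^3).$$
Up to $O(n^3)$, its roots are
$$\lambda_1=n+i\left(2+\tfrac72n^2\right)^{1/2},\qquad\lambda_2=\tfrac n3+i\left(6-\tfrac{35}6n^2\right)^{1/2}.$$
To order $\mu$, the squared frequency ratio at the equilibria is therefore
$$3\left(1-\tfrac{49}{18}\mu\right). \tag{C1}$$

### 2. The periodic orbit

Here $\alpha=\sqrt2$ and $\beta=\sqrt6$. The orbit $(n,I_1,I_2)=(0,1,0)$ has first-order terms
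$$s_1=a+\bar a,\qquad x_1=i\alpha(a-\bar a),\qquad a\propto e^{i\Omega_1t},\quad|a|^2=\mu .$$
Solving (4) at second order gives
$$d_2=(a^2+\text{c.c.})-\mu,\qquad x_2=-(a^2+\text{c.c.})-2\mu,$$
$$s_2=-\psi_2=\tfrac{i\alpha}2a^2+\text{c.c.},\qquad w_2=-\tfrac{3i\alpha}2a^2+\text{c.c.}$$

At third order,
$$\ddot d_3+6d_3=-4s_1s_2-\frac{d}{dt}(x_1\psi_2),\qquad\dot\psi_3=2d_3 .$$
The first harmonics are thus $d_3=-i\alpha\mu a/4$ and $\psi_3=-\mu a/2$. Now use
$$\ddot s+2s=2d\sin\psi+\frac d{dt}(e^x-1-x-ws).$$
The two terms on the right have first harmonics $-\mu a$ and $-3\mu a$. Hence $\Omega_1^2=2+4\mu$.

### 3. Its Floquet frequency

Linearize (4) about this orbit. To find $\Omega_2$ to order $\mu$, we need the first-order coefficients, and the means of the second-order coefficients in the equations for $\psi,d,w$. These means follow from $\langle d\rangle=1-\mu$, $\langle e^x\rangle=1$ and $\langle s\rangle=\langle\psi\rangle=\langle w\rangle=0$. To this accuracy, with $Y$ the variation of $d$,
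$$\dot\Psi=2Y,\qquad\ddot Y+(6-8\mu)Y=-\frac d{dt}(x_1\Psi)-4s_1\Sigma,$$
$$\ddot\Sigma+2\Sigma=2\Psi+\frac d{dt}(x_1X-s_1W).$$

The unperturbed mode is
$$(\Psi,Y,W,\Sigma,X)=\left(1,\ \tfrac{i\beta}2,\ 2,\ -\tfrac12,\ -\tfrac{i\beta}2\right)e^{i\beta t}.$$
It generates sidebands at the frequencies $f=\beta\pm\alpha$. Put $m=\pm\alpha\beta$, so that $m^2=12$, $f^2=8+2m$ and $f/\beta=1+m/6$. The sideband amplitudes, per factor $a$ or $\bar a$, are
$$Y_\pm=-\frac{8+3m}{22},\qquad\Psi_\pm=if\,\frac{m-1}{22},\qquad\Sigma_\pm=if\,\frac{85m-294}{132}.$$

Returning to the fundamental frequency in the $Y$ equation gives
$$\frac{i\beta}2\,(6-8\mu-\Omega_2^2)=-\mu\sum_\pm(m\Psi_\pm+4\Sigma_\pm)=-i\beta\mu\sum_\pm\left(1+\frac m6\right)\frac{167m-552}{66}=\frac{218}{33}\,i\beta\mu .$$
Thus $\Omega_2^2=6-\tfrac{700}{33}\mu$, and the squared frequency ratio on the periodic orbit is
$$3\left(1-\tfrac{548}{99}\mu\right). \tag{C2}$$
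Comparing (C2) with (C1) gives $b_1=\tfrac{\sqrt3}2\left(\tfrac{49}{18}-\tfrac{548}{99}\right)$, which is (17).
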